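\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\diag}{diag}

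\begin{document}
\title[Seifert solids up to isotopy in the 5-disc]{Seifert solids in the 4-sphere up to isotopy in the 5-disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give complete algebraic invariants that decide when two embeddings of a 3-manifold as a Seifert solid for a surface link in $S^4$ become smoothly isotopic rel.\ boundary in $D^5$. In particular, two connected Seifert solids for a trivial 2-link become isotopic if and only if they are spin diffeomorphic rel.\ boundary.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{surface link} is a closed, oriented, smooth surface $L\subseteq S^4$. A \emph{Seifert solid} for $L$ is a compact, oriented, smooth 3-manifold $Y\subseteq S^4$ with oriented boundary $L$. It may be disconnected, but it has no closed components. A Seifert solid inherits a spin structure from $S^4$. Pushing its interior into $D^5$ gives a properly embedded submanifold $\wh Y$. Let $U_n\subseteq S^4$ denote the trivial link of $n$ 2-spheres.

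Powell~\cite{P} proved that any two Seifert solids for $U_n$ consisting of 3-discs become isotopic rel.\ boundary in $D^5$. Our first theorem allows the solids to be arbitrary.

\begin{thmx}\label{thm:A}
Let $Y^0$ and $Y^1$ be Seifert solids for $U_n$. Then $\wh Y^0$ and $\wh Y^1$ are smoothly isotopic in $D^5$ rel.\ $U_n$ if and only if
\begin{enumerate}[(a)]
\item there is a diffeomorphism $Y^0\to Y^1$ that is the identity on $U_n$ and preserves the spin structures, and
\item the homomorphisms $\pi_1(S^4\sm U_n)\to\pi_1(D^5\sm\wh Y^i)$, $i=0,1$, have the same kernel.
\end{enumerate}
Condition (b) is automatic if both solids are connected, or if both have $n$ components. In the latter case every diffeomorphism as in (a) is induced by an isotopy.
\end{thmx}

\begin{remark}
The case of one 3-disc is due to Hartman~\cite{Ha}, with another proof in~\cite{HKM}, and the case of $n$ discs is Powell's theorem. There is no such statement in $S^4$ itself, even for discs, by Budney--Gabai~\cite{BG}; see \cite{KNT1,Ni} for Brunnian examples. One dimension down, Theorem~\ref{thm:A} should be compared with the theorems of Livingston~\cite{Li} on Seifert surfaces for unlinks, and of Conway--Powell~\cite{CP} on Seifert surfaces for Alexander polynomial one knots.
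\end{remark}

For other surface links there are more obstructions. Hughes--Kim--Miller~\cite{HKM} found handlebodies of every genus $g\geq2$ that are diffeomorphic rel.\ boundary but are not isotopic in $D^5$. Kim--Nahm--Tatsuoka~\cite{KNT2} found infinite families for every $g\geq1$. Example~\ref{ex:knot} below exhibits the same behaviour for Seifert solids of a knotted 2-sphere. Our second theorem identifies all of the obstructions, for every surface link and every Seifert solid.

Let $f_0,f_1\colon Y\to S^4$ be embeddings that agree on $\partial Y$, with images Seifert solids for $L$. Let $\wh f_i\colon Y\to D^5$ be the pushed-in embeddings, let $W_i$ be their exteriors, and let $X:=S^4\sm\nu L$. In Section~\ref{sec:ext} we identify both $\partial W_0$ and $\partial W_1$ with
\[M:=X\cup(Y\times S^1).\]
The group $\pi_1(W_i)$ is free, and $A_i:=\pi_2(W_i)\cong\Z[\pi_1(W_i)]\otimes H_1(Y)$. We use the following invariants:
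\begin{itemize}
\item the spin structure $\fs_i$ that $M=\partial W_i$ inherits from $D^5$;
\item the surjection $\rho_i\colon\pi_1(M)\to\pi_1(W_i)$;
\item the restriction $\kappa_i\in H^2(M;A_i)$ of the class in $H^2(W_i;A_i)\cong\Hom_{\pi_1}(A_i,A_i)$ given by the identity;
\item the $\Q/\Z$-valued linking form $\lambda_i$ of the universal cover of $W_i$, defined on the $\Z$-torsion in $A_i$.
\end{itemize}
When $\ker\rho_0=\ker\rho_1$, we use the $\rho_i$ to identify $\pi_1(W_0)$ with $\pi_1(W_1)$.

\begin{thmx}\label{thm:B}
The following are equivalent.
\begin{enumerate}[(i)]
\item The embeddings $\wh f_0$ and $\wh f_1$ are smoothly isotopic rel.\ $\partial Y$.
\item There is a homeomorphism $h$ of $D^5$, equal to the identity on $S^4$, with $h\circ\wh f_0=\wh f_1$.
\item The identity of $M$ extends to a homotopy equivalence $W_0\to W_1$.
\item We have $\fs_0=\fs_1$ and $\ker\rho_0=\ker\rho_1$, and there is a module isomorphism $A_0\to A_1$ carrying $\kappa_0$ to $\kappa_1$ and $\lambda_0$ to $\lambda_1$.
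\end{enumerate}
\end{thmx}

In particular, pushed-in embeddings that are topologically ambiently isotopic rel.\ boundary are smoothly isotopic. In contrast, there are exotic pairs of pushed-in Seifert surfaces in $D^4$~\cite{HKMPS}. Here are two cases in which the invariants simplify.

\begin{corx}\label{cor:C}
\leavevmode
\begin{enumerate}[(1)]
\item If every component of $Y$ is an integral homology 3-disc, then $\wh f_0$ and $\wh f_1$ are smoothly isotopic rel.\ boundary, whether or not $L$ is trivial.
\item If every component of $Y$ is a handlebody, then $\wh f_0$ and $\wh f_1$ are smoothly isotopic rel.\ boundary if and only if the maps $\pi_2(S^4\sm L)\to\pi_2(D^5\sm\wh f_i(Y))$, $i=0,1$, have the same kernel.
\end{enumerate}
\end{corx}

Thus all knotting of the kind found in \cite{HKM,KNT2} for handlebodies in $D^5$ is detected by a single submodule of $\pi_2(S^4\sm L)$. We do not determine which submodules occur. Theorem~\ref{thm:A} also has a consequence for closed 3-manifolds.

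\begin{corx}\label{cor:D}
Two smooth embeddings of a closed oriented 3-manifold in $S^4$ are smoothly isotopic in $S^5$ if and only if they induce the same spin structure.
\end{corx}

The necessity of the spin condition, and the case of reparametrisations of the unknotted 3-torus, are in Ding--Liu--Wang--Yao~\cite{DLWY}. Hirose~\cite{Hi} proved the analogue for unknotted surfaces in $S^4$.

\begin{remark}
As in~\cite{P}, we construct a diffeomorphism of exteriors and then use that there are no exotic 6-spheres. Our exteriors are not aspherical in general, so we use Kreck's modified surgery~\cite{Kr} in place of the surgery exact sequence. Kreck--Su~\cite{KS} applied this method to 5-manifolds with free fundamental group and torsion-free $\pi_2$, and our use of it follows theirs in outline. Most of the additional work here concerns torsion in $H_1(Y)$.
\end{remark}

\section{Exteriors of pushed-in Seifert solids}\label{sec:ext}

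Everything is smooth unless stated otherwise. Let $Y_1,\dots,Y_m$ be the components of $Y$, and write $E:=Y\times S^1$.

\subsection*{The common boundary}
We first normalise the $f_i$ by isotopies in $S^4$ rel.\ $\partial Y$. A curve on $L$, pushed into $f_i(Y)$, has total linking number zero with $L$. This determines the normal direction of $L$ in $f_i(Y)$ up to homotopy. So we may assume that $f_0$ and $f_1$ agree on a collar of $\partial Y$, and that both images meet $\overline{\nu}L=L\times D^2$ in $L\times[-1,0]$. Then $f_0(Y)-f_1(Y)$ is a 3-cycle in $X$. By Alexander duality $H_3(X)$ is generated by the components of $\partial X$. Rotating $f_1$ once around a component of $L$ changes the cycle by the corresponding generator. We may therefore assume that it is null-homologous.

The trace of the push gives a normal vector field for $\wh f_i$, and hence a tubular neighbourhood $Y\times D^2$ that extends $L\times D^2$ and meets the trace in $Y\times[-1,0]$. This identifies $\partial W_i$ with $M=X\cup E$. The trace meets $W_i$ in a hypersurface $Z_i\cong Y\times I$, the \emph{wall}, with boundary $(f_i(Y)\cap X)\cup(Y\times\{-1\})$. The wall is dual to the total linking number class $\theta_i\in H^1(W_i)$. Our normalisation says that $\partial Z_0$ and $\partial Z_1$ are homologous, so
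\begin{equation}\label{eq:theta}
\theta_0|_M=\theta_1|_M.
\end{equation}

The two embeddings of $Y\times D^2$ in $D^5$ induce spin structures that are identified over $\partial Y\times D^2$. Denote their difference by
\[w(f_0,f_1)\in H^1(Y,\partial Y;\Z/2).\]
If it vanishes then $\fs_0=\fs_1$. Its image in $H^1(Y;\Z/2)$ is the difference of the spin structures induced by $f_0$ and $f_1$ from $S^4$, and is also the restriction of $\fs_0-\fs_1$ to $Y\times\{1\}$.

\subsection*{The homotopy type}
The trace of the push collapses into $S^4$. Hence cutting $W_i$ along $Z_i$ gives a 5-disc $C_i$, the \emph{chamber}. Let $Q$ be obtained from $E$ by attaching a cone on each $Y_j\times\{1\}$. Extend $E\to W_i$ to a map $Q\to W_i$ that sends the cones into $C_i$, away from the wall, and sends the cone points to one point.

\begin{lemma}\label{lem:type}
After the cone points are identified, $Q\to W_i$ becomes a homotopy equivalence. Hence $W_i\simeq\bigvee_j(S^1\vee\Sigma Y_j)$. The group $\pi_1(W_i)$ is free on meridians $t_1,\dots,t_m$, and $\pi_1(X)\to\pi_1(W_i)$ is onto.
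\end{lemma}

\begin{proof}
The space $W_i$ is the union of a contractible space with $Z_i\times[-1,1]$, attached along its ends. The quotient of $Q$ is the union of a contractible space with $Y\times[-1,1]$, attached along its ends. The map is a homotopy equivalence on the pieces and on their intersection, which gives the first claim. The quotient of $Q$ is homotopy equivalent to $E/(Y\times\{1\})$, and so to the stated wedge. The generator $t_j$ is represented by any loop that crosses the wall just once, positively and in its $j$th component. There is such a loop in $X$, because $S^4\sm f_i(Y)$ is connected by Alexander duality.
\end{proof}

\begin{lemma}\label{lem:pi1}
We have $\ker\rho_0=\ker\rho_1$ if and only if the maps $\pi_1(X)\to\pi_1(W_i)$ have the same kernel. This holds if $Y$ is connected, or if every $\partial Y_j$ is connected.
\end{lemma}

\begin{proof}
One implication is clear. For the other, identify the groups $\pi_1(W_i)$ so that $\rho_0$ and $\rho_1$ agree on $\pi_1(X)$. The group $\pi_1(M)$ is generated by $\pi_1(X)$ and by loops $\gamma$ that make a single excursion into $E$. Such a loop conjugates a meridian $x\in\pi_1(X)$ to another meridian in $\pi_1(X)$. Hence $\rho_0(\gamma)^{-1}\rho_1(\gamma)$ commutes with $\rho_0(x)$. Since $\rho_0(x)$ is conjugate to a basis element of a free group, $\rho_0(\gamma)^{-1}\rho_1(\gamma)$ is a power of it. The exponent is zero by~\eqref{eq:theta}.

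If $Y$ is connected, both maps $\pi_1(X)\to\Z$ are the total linking number. Suppose that each $\partial Y_j$ is connected, so that $H_1(X)\cong\Z^m$. A section of $\pi_1(X)\to\pi_1(W_i)$ is then onto on $H_1$, hence onto modulo each term of the lower central series. So $\pi_1(X)\to\pi_1(W_i)$ is an isomorphism modulo each term. Free groups are residually nilpotent, so the kernel is the intersection of the lower central series of $\pi_1(X)$, independently of $i$.
\end{proof}

For the rest of this section we drop the index $i$. Write $F:=\pi_1(W)$ and $\Lambda:=\Z[F]$. A tilde always denotes the $F$-cover, and $\Tors$ denotes $\Z$-torsion. Lemma~\ref{lem:type} and duality give
\[A=H_2(\wt W)\cong\Lambda\otimes H_1(Y),\qquad B:=H_2(\wt W,\wt M)\cong H^3(W;\Lambda)\cong\Lambda\otimes H^2(Y).\]
So $V:=\Tors A$ and $\Tors B$ are $\Lambda$-module summands with free complements. Let $\iota\colon A\to B$ be the natural map. Since $F$ has cohomological dimension one, for any connected complex $S$ with fundamental group $F$ and any $\Lambda$-module $G$, evaluation is an isomorphism
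\begin{equation}\label{eq:uct}
H^2(S;G)\cong\Hom_\Lambda(\pi_2(S),G).
\end{equation}
Let $\tau\in H^2(W;A)$ correspond to the identity, so that $\kappa=\tau|_M$.

\subsection*{Linking forms}
Write $V=\Lambda\otimes T=\bigoplus_{g\in F}gT$, where $T$ is finite. Let $V^\vee$ be the module of homomorphisms $V\to\Q/\Z$ that vanish on all but finitely many of the $gT$. Extend $\eta\in V^\vee$ to $A$ by zero on a free complement. It then corresponds to a $\Lambda$-homomorphism $A\to\Lambda\otimes\Q/\Z$, and changing coefficients gives a class
\[\eta\tau\in H^2(W;\Lambda\otimes\Q/\Z)=H^2_c(\wt W;\Q/\Z).\]
Let $\beta$ be the Bockstein for $\Z\to\Q\to\Q/\Z$. By~\eqref{eq:uct}, the Bockstein sequence and duality, there is an isomorphism, independent of the complement,
\[\cD\colon V^\vee\to\Tors B,\qquad \eta\mapsto\beta(\eta\tau)\cap[W].\]
The pairing $\ell(x,y):=(\cD^{-1}y)(x)$ on $V\times\Tors B$ is the usual linking pairing of $\wt W$. The linking form is $\lambda(x,y):=\ell(x,\iota y)$, and it is skew-symmetric. Its adjoint is
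\[l:=\cD^{-1}\iota\colon V\to V^\vee.\]

For calculations, choose a nonsingular symmetric form $b\colon T\times T\to\Q/\Z$. Extend it $F$-invariantly to $V$, with the $gT$ orthogonal, and use it to identify $V^\vee$ with $V$. Then $l$ lies in the ring $R:=\End_\Lambda(V)$, on which $b$ defines an adjoint $a\mapsto a^*$. Call $a\in R$ \emph{alternating} if $b(x,ax)=0$ for all $x\in V$. This implies that $a^*=-a$.

For a prime power $p^k$, the corresponding \emph{reduction} of $V$ is
\[V[p^k]/\big(V[p^{k-1}]+pV[p^{k+1}]\big),\]
where $V[r]$ is the kernel of multiplication by $r$. It is a free $\F_p[F]$-module, with one generator for each summand $\Z/p^k$ in a cyclic decomposition of $T$. A bilinear form on $V$, multiplied by $p^{k-1}$, induces an $\F_p$-valued form on the reduction. The form induced by $b$ is nonsingular. Passing to reductions maps $R$ onto the product of their endomorphism rings, compatibly with adjoints. The kernel $J$ consists of the elements whose coefficients lie in the Jacobson radical of the finite ring $\End(T)$. In particular $J$ is nilpotent.

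\begin{lemma}\label{lem:alt}
Every alternating $a\in R$ can be written as $\gamma-\gamma^*$. If $a\in J$, then $\gamma$ can be taken in $J$.
\end{lemma}

\begin{proof}
Decompose $T$ into cyclic groups of prime power order. This decomposes $V$ into cyclic summands that are freely permuted by $F$. As $F$ is torsion-free, it acts freely on unordered pairs of distinct summands, so these pairs can be ordered $F$-invariantly. Define $b(x,\gamma y)$ to equal $b(x,ay)$ when the summands containing $x$ and $y$ are in the chosen order, and to be zero otherwise. Then $a=\gamma-\gamma^*$. Membership of $J$ is a separate condition on each pair of summands, which gives the last claim.
\end{proof}

\section{Comparing the exteriors by modified surgery}

Both theorems depend on the following result.

\begin{proposition}\label{prop:main}
Suppose that $\fs_0=\fs_1$ and $\ker\rho_0=\ker\rho_1$. Let $\phi\colon A_0\to A_1$ be a $\Lambda$-isomorphism with $\phi_*\kappa_0=\kappa_1$ that induces an isometry on every reduction of the linking forms. Then $\wh f_0$ and $\wh f_1$ are smoothly isotopic rel.\ boundary.
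\end{proposition}

The proof takes five lemmas. The first four show that $W_0\cup_M-W_1$ bounds over the Postnikov 2-type, and the last turns a null-bordism into a product.

Let $A:=\Lambda\otimes H_1(Y)$ and let $P:=K(A,2)\times_FEF$, a fibration over $BF=\bigvee^mS^1$ with a section. Consider a closed spin 5-manifold $N$ with a map to $BF$. Lifts $c\colon N\to P$ are classified by elements $\omega\in H^2(N;A)$. Given $\omega$, define
\[\Delta_\omega\colon V^\vee\to V,\qquad\eta\mapsto c_*\big(\beta(\eta\omega)\cap[N]\big)\in\Tors H_2(\wt P).\]
Equivalently, $\xi(\Delta_\omega\eta)=\{\xi\omega,\eta\omega\}$, where
\[\{x,y\}:=\langle x\cup\beta y,[\wt N]\rangle\]
is the skew-symmetric linking pairing on $H^2_c(\wt N;\Q/\Z)$. The element $\Delta_\omega\in R$ is an additive invariant of $[N,c]\in\Omega_5^{\Spin}(P)$. Let $S_j\subseteq N$ be the transverse preimage of a point in the $j$th circle of $BF$.

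\begin{lemma}\label{lem:bordism}
The element $\Delta_\omega$ is alternating. If $\Delta_\omega=0$ and every $S_j$ has signature zero, then $[N,c]=0\in\Omega_5^{\Spin}(P)$. Moreover $H_1(F;H_4(\wt P))=0$.
\end{lemma}

\begin{proof}
We use the Atiyah--Hirzebruch spectral sequence for spin bordism. For a simply connected space, the terms of total degree five are $E^2_{5,0}$, $E^2_{4,1}$ and $E^2_{3,2}$. The differentials $d_2$ from rows $1$ and $0$ are the dual of $Sq^2$, preceded in the second case by reduction mod 2~\cite{Te}.

First we claim that $\Omega_5^{\Spin}(K)=0$ when $K=K(G,2)$ and $G$ is cyclic. The group $H_5(K;\Z)$ is $\Z/2$ if $G$ has finite even order, and is zero otherwise~\cite{EM}. If $G$ has odd order then all three terms vanish. Otherwise $H^4(K;\Z/2)$ is generated by the square of the class in degree two, so $d_2$ is injective on $E^2_{4,1}$. This finishes the case $G=\Z$. If $G$ has even order, let $y$ generate $H^3(K;\Z/2)\cong\Z/2$. Map the Wu manifold $SU(3)/SO(3)$ to $K$ using $w_2$ and the inclusion $\Z/2\to G$. Then $y$ pulls back to $w_3$, and $Sq^2w_3\neq0$. So $Sq^2y$ is nonzero on an integral homology class. Hence $E^2_{3,2}$ is killed, and $d_2$ is injective on $E^2_{5,0}$. The claim follows.

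Next let $K'=K(G',2)$, with $G'$ also cyclic. The space $K\wedge K'$ is 3-connected. If $H^4(K\wedge K';\Z/2)\neq0$, then $Sq^2$ of its generator is nonzero on the image of $\mathbb{CP}^2\times S^2$, so $E^2_{4,1}$ is killed. Therefore
\[\wt\Omega_5^{\Spin}(K\wedge K')\cong H_5(K\wedge K')\cong\Tor(G,G').\]
Suppose that $G$ and $G'$ are finite, and let $\xi$ and $\eta$ be injections of them into $\Q/\Z$. Then $\xi\times\beta\eta$ evaluates injectively on this group. Indeed, take chains with $\partial u_3=|G|u_2$ and $\partial u_3'=|G'|u_2'$, where $u_2$ and $u_2'$ generate $H_2$, and let $d:=\gcd(|G|,|G'|)$. The cycle $\frac{|G'|}{d}u_3\times u_2'-\frac{|G|}{d}u_2\times u_3'$ evaluates to an element of order $d$.

Now write $A=\bigoplus_aG_a$, with cyclic summands freely permuted by $F$. Then $\wt P$ is homotopy equivalent to the weak product of the $K(G_a,2)$. For any homology theory, the reduced homology of $\wt P$ is the direct sum of the reduced homologies of the smash products over nonempty finite sets of indices. The group $F$ permutes these sets freely, so this module is induced from the trivial group, and $H_1(F;-)$ vanishes on it. This proves the last assertion of the lemma. It also shows that the Wang sequence of $P\to BF$ reduces to
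\[0\to\Omega_5^{\Spin}(\wt P)_F\to\Omega_5^{\Spin}(P)\to\Omega_5^{\Spin}(BF)\to0.\]
The sequence is split by the section, on whose image $\Delta$ vanishes. The group $\Omega_5^{\Spin}(BF)\cong(\Omega_4^{\Spin})^m$ is detected by the signatures of the $S_j$. Smash products with three or more factors are 5-connected, so
\[\Omega_5^{\Spin}(\wt P)_F\cong\bigoplus\Tor(G_a,G_{a'}),\]
with one summand for each $F$-orbit of two-element sets $\{a,a'\}$.

If $c$ lifts to $\wt c\colon N\to\wt P$, then
\[\xi(\Delta_\omega\eta)=\sum_{g\in F}\langle g\xi\cup\beta(g\eta),\wt c_*[N]\rangle,\]
where we view characters of $A$ as classes in $H^2(\wt P;\Q/\Z)$. The image of $\xi$ is a finite cyclic group, so for $\xi=\eta$ every term vanishes by our first claim. Thus $\Delta_\omega$ is always alternating. Finally, take $\xi$ and $\eta$ to be injective on finite summands $G_a$ and $G_{a'}$ respectively, and zero on all other summands. The formula then detects the component in $\Tor(G_a,G_{a'})$. So $\Delta$ is injective on $\Omega_5^{\Spin}(\wt P)_F$.
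\end{proof}

For the rest of the section, assume that $\fs_0=\fs_1$ and $\ker\rho_0=\ker\rho_1$, and that $A_0$ and $A_1$ have been identified with $A$ so that $\kappa_0=\kappa_1$. For now we assume nothing about the linking forms. Let
\[N:=W_0\cup_M-W_1.\]
This is a spin manifold. Choose its map to $BF$ to extend the Pontryagin--Thom map of the wall $Z_1\subseteq W_1$. By the Mayer--Vietoris sequence there is a class $\omega\in H^2(N;A)$ that restricts to $\tau_0$ and $\tau_1$. Write $\Delta:=\Delta_\omega$.

\begin{lemma}\label{lem:change}
\leavevmode
\begin{enumerate}[(1)]
\item We have $l_1-l_0=l_1\Delta l_0$.
\item For every $\chi\in R$ there is a class $\omega'\in H^2(N;A)$ with
\[\Delta_{\omega'}=\Delta+\chi-\chi^*-\chi l_0\chi^*.\]
If $1+\chi l_0$ is invertible, the corresponding map $N\to P$ is 3-connected on both $W_0$ and $W_1$.
\item The elements $l_0$ and $l_1$ are alternating.
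\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $c$ corresponding to $\omega$ is 3-connected on each $W_i$. So it identifies both $B_0$ and $B_1$ with $H_2(\wt P,\wt M)$, compatibly with $\iota$. The image of $\beta(\eta\omega)\cap[N]$ in $H_2(\wt N,\wt M)=B_0\oplus B_1$ is $(\cD_0\eta,-\cD_1\eta)$. Hence $\iota\Delta=\cD_0-\cD_1$. Compose on the left with $\cD_1^{-1}$ and on the right with $\cD_0^{-1}\iota$.

(2) Extend $\chi\cD_0^{-1}\colon\Tors B_0\to V$ to a $\Lambda$-homomorphism $\psi\colon B_0\to V\subseteq A$. Since $H_k(\wt W_0,\wt M)=0$ for $k\leq1$, we have
\[\Hom_\Lambda(B_0,A)\cong H^2(W_0,M;A)\cong H^2(N,W_1;A).\]
Let $u\in H^2(N;A)$ be the image of $\psi$, and set $\omega':=\omega+u$. Under~\eqref{eq:uct}, this restricts to the identity on $W_1$ and to $1+\psi\iota$ on $W_0$. The latter is $1+\chi l_0$ on $V$ and the identity on $A/V$. Since $\pi_3(P)=0$, this proves the connectivity statement.

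If the restriction of $y\in H^2_c(\wt N;\Q/\Z)$ to $\wt W_0$ induces the character $\eta$ of $V$, then $\{\xi u,y\}=\xi(\psi\cD_0\eta)=\xi(\chi\eta)$. The class $\eta\omega$ induces $\eta$, and the class $\eta u$ induces $(\chi l_0)^*\eta=-l_0\chi^*\eta$. With skew-symmetry we obtain
\[\{\xi u,\eta\omega\}=\xi(\chi\eta),\qquad\{\xi\omega,\eta u\}=-\xi(\chi^*\eta),\qquad\{\xi u,\eta u\}=-\xi(\chi l_0\chi^*\eta).\]
Adding these gives the formula.

(3) Taking $\chi=1$ gives $l_0=\Delta-\Delta_{\omega'}$, which is alternating by Lemma~\ref{lem:bordism}. For $l_1$, exchange the roles of $W_0$ and $W_1$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $l,\Delta\in R$ be alternating, with $l\Delta l\in J$. Then there exists $\chi\in R$ such that $1+\chi l$ is invertible and
\[\Phi(\chi):=\Delta+\chi-\chi^*-\chi l\chi^*=0.\]
\end{lemma}

\begin{proof}
Write $\Delta=\epsilon-\epsilon^*$ and $l=\alpha-\alpha^*$, using Lemma~\ref{lem:alt}. First work in one of the reductions, where $l\Delta l=0$. The ring $\F_p[F]$ has global dimension one, so the image of $l$ is projective and there is a projection $\pi$ onto $\ker l$. We have $(1-\pi)\Delta l=0$. Taking adjoints gives $l\Delta(1-\pi^*)=0$, and so $(1-\pi)\Delta(1-\pi^*)=0$. Put $\chi:=(\pi\epsilon-\Delta)\pi^*$. Then $\chi l=0$, because $\pi^*l=-(l\pi)^*=0$, and
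\[\chi-\chi^*=\pi\Delta\pi^*-\Delta\pi^*-\pi\Delta=-\Delta.\]

Lift these solutions to a single $\chi\in R$. Then $\chi l\in J$, so $v:=1+\chi l$ is invertible. Also $\Phi(\chi)$ is alternating and lies in $J$. By Lemma~\ref{lem:alt}, $\Phi(\chi)=\gamma-\gamma^*$ with $\gamma\in J^r$ for some $r\geq1$. For any $\zeta\in R$,
\[\Phi(\chi+\zeta)=\Phi(\chi)+\zeta v^*-v\zeta^*-\zeta l\zeta^*.\]
With $\zeta:=-\gamma(v^*)^{-1}$ this equals $\gamma'-(\gamma')^*$, where $\gamma':=-\zeta\alpha\zeta^*\in J^{2r}$. We still have $(\chi+\zeta)l\in J$. As $J$ is nilpotent, finitely many repetitions give a solution.
\end{proof}

The last step of the next proof is Novikov's argument for the invariance of codimension one signatures~\cite{No}.

\begin{lemma}\label{lem:signature}
Each hypersurface $S_j\subseteq N$ has signature zero.
\end{lemma}

\begin{proof}
Lift $S_j$ to $\wt N$, as the preimage of the midpoint of the edge from $1$ to $t_j$ in the tree $EF$. The preimage of the star of $1$, cut off at the midpoints, is compact and has boundary $\sum_j(1-t_j^{-1})S_j$. So the classes $c_*[S_j]\in H_4(\wt P)$ form a 1-cycle on the graph $BF$ with coefficients in $H_4(\wt P)$. By the last assertion of Lemma~\ref{lem:bordism}, they all vanish.

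Fix $S=S_j$ and use real coefficients. Since $H^2(\wt P)\to H^2(\wt W_0)$ is an isomorphism, $H^2(\wt N)$ is spanned by the images of $H^2(\wt P)$ and $H^2(\wt N,\wt W_0)$. If $x$ and $y$ both come from $\wt P$, then $\langle x\cup y,[S]\rangle=0$ by the previous paragraph. If $x$ comes from $H^2(\wt N,\wt W_0)$ and $y$ is arbitrary, this number can be computed on $S\cap\wt W_1$. That is a component of the lifted wall, and so lies in a contractible chamber. Hence $y$ vanishes there, and again $\langle x\cup y,[S]\rangle=0$.

Thus the image $\mathcal I$ of $H^2(\wt N)\to H^2(S)$ is isotropic, and $S$ has the same signature as $\mathcal I^\perp$. The latter is Poincar\'e dual to $\ker(H_2(S)\to H_2(\wt N))$. Now $S$ separates $\wt N$ into two parts $\wt N_\pm$. By the Mayer--Vietoris sequence, the kernel is the sum of the two isotropic subspaces $\ker(H_2(S)\to H_2(\wt N_\pm))$. A symmetric form spanned by two isotropic subspaces has signature zero.
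\end{proof}

The final lemma is an instance of Kreck's theory~\cite{Kr}. We include the argument, since in dimension six one has to account for the Arf invariant.

\begin{lemma}\label{lem:surgery}
Suppose that $c\colon N\to P$ is 3-connected on $W_0$ and on $W_1$, and that $[N,c]=0\in\Omega_5^{\Spin}(P)$. Then the identity of $M$ extends to a diffeomorphism $W_0\to W_1$.
\end{lemma}

\begin{proof}
Regard a null-bordism as a spin cobordism $\cW$ rel.\ $M$ from $W_0$ to $W_1$. By surgery on circles and 2-spheres, make $\cW\to P$ an isomorphism on $\pi_1$ and $\pi_2$. Finitely many surgeries suffice, since $P$ has a model with finite 3-skeleton. Both pairs $(\cW,W_i)$ are then 2-connected. By duality their homology with $\Lambda$ coefficients is concentrated in degree three, and the modules $K_i:=H_3(\cW,W_i;\Lambda)$ are finitely generated, stably free, and dually paired by intersections~\cite[Chapter~2]{Wa}.

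Since $\pi_2(W_i)\to\pi_2(\cW)$ is injective, $\pi_3(\cW)\to\pi_3(\cW,W_i)\cong K_i$ is onto for $i=0,1$. It follows that both kernels equal the radical of the intersection form on $\pi_3(\cW)$. So $K_0$ and $K_1$ are the same quotient $K$ of $\pi_3(\cW)$, and $K$ carries a nonsingular skew-Hermitian form. After connected sums with $S^3\times S^3$, the module $K$ is free. The form admits a quadratic refinement, because $F$ has no elements of order two. Cappell~\cite{Ca} showed that $L_6(\Z)\to L_6(\Z[F])$ is an isomorphism. So the form is stably extended from $\Z$, and every nonsingular skew-symmetric form over $\Z$ is hyperbolic. After further connected sums we may therefore assume that $K$ has a hyperbolic basis $x_1,y_1,\dots,x_r,y_r$.

Represent the $x_a$ by immersed 3-spheres. Their normal bundles are trivial, since $\pi_2(SO(3))=0$. The self-intersection number $e_a\in\Lambda/\{u+\bar u\}$ of the $a$th sphere satisfies $e_a-\bar e_a=0$, so it lies in the summand $\Z/2$ belonging to $1\in F$. Adding a local double point if necessary, we make it zero. The Whitney trick now makes the spheres embedded and disjoint~\cite[Theorem~5.2]{Wa}.

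Surger these spheres. This does not change $\pi_1$, and the map to $P$ is no longer needed. The classes $y_a$ show that $K\to\Lambda^r$, given by intersection with the $x_a$, is onto. So after we remove neighbourhoods of the spheres, the homology relative to $W_i$ vanishes in degrees at most two, and is free on the $x_a$ in degree three. Gluing in the copies of $D^4\times S^2$ kills the $x_a$. The resulting cobordism has no homology relative to either end in degrees at most three, so by duality it is an $h$-cobordism. The Whitehead group of $F$ vanishes~\cite{St}, and the $s$-cobordism theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Identify $A_0$ with $A_1$ using $\phi$. Then $l_1-l_0\in J$, so $l_0\Delta l_0\in J$ by Lemma~\ref{lem:change}(1). Lemmas~\ref{lem:change} and~\ref{lem:solve} give a map $N\to P$ that is 3-connected on each $W_i$ and has $\Delta_{\omega'}=0$. It is null-bordant by Lemmas~\ref{lem:bordism} and~\ref{lem:signature}. So Lemma~\ref{lem:surgery} gives a diffeomorphism $W_0\to W_1$ rel.\ $M$.

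Extend it by the identity of $Y\times D^2$. The result is a diffeomorphism $\Psi$ of $D^5$, equal to the identity on $S^4$, with $\Psi\circ\wh f_0=\wh f_1$. The group of isotopy classes of diffeomorphisms of $D^5$ rel.\ boundary is $\Theta_6=0$~\cite{Ce,KM}. An isotopy from the identity to $\Psi$ carries $\wh f_0$ to $\wh f_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

Proposition~\ref{prop:main} shows that (iv) implies (i), and isotopy extension shows that (i) implies (ii).

Assume (ii). For small $\varepsilon$, the homeomorphism $h$ maps $Y\times\varepsilon S^1$, in the tubular neighbourhood of $\wh f_0$, into the punctured tubular neighbourhood of $\wh f_1$. Combining $h$ with radial rescaling and retraction, we obtain a homotopy equivalence $h'\colon W_0\to W_1$ that maps $E$ to $E$ and, after a homotopy, is the identity on $X$. The $Y$-coordinate of $h'|_E$ is close to the projection, and so is homotopic to it rel.\ $\partial E$. The $S^1$-coordinate differs from the projection by a class in $H^1(E,\partial E)\cong H^1(M,X)$. This group injects into $H^1(M)$, where the class becomes $((h')^*\theta_1)|_M-\theta_1|_M$. Since $H^1(W_0)\to H^1(X)$ is injective, $(h')^*\theta_1=\theta_0$, and so the class vanishes by~\eqref{eq:theta}. Hence $h'|_M$ is homotopic to the identity, and (iii) follows by homotopy extension.

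Assume (iii). The homotopy equivalence preserves the relative fundamental classes, so it gives everything in (iv) except possibly the equality $\fs_0=\fs_1$. It also shows that $W_0\cup_M-W_1$ is homotopy equivalent to the double of $W_1$. As $w_2$ is a homotopy invariant, $W_0\cup_M-W_1$ is spin (compare~\cite{DLWY}). So $\fs_0-\fs_1$ lies in the image of $H^1(W_0;\Z/2)\oplus H^1(W_1;\Z/2)$, which is the image of $H^1(F;\Z/2)$. But $\fs_0$ and $\fs_1$ agree on $X$, and $\pi_1(X)\to F$ is onto. Therefore $\fs_0=\fs_1$. \qed

\section{Proof of Theorem~\ref{thm:A}}

We must show that for the trivial 2-link, $\kappa$ and $\lambda$ carry no extra information. We start with the algebra needed for $\lambda$.

Let $T=T_1\oplus\dots\oplus T_m$ be a $b$-orthogonal decomposition. Define $z\in R$ by $z(gx)=gt_jx$ for $g\in F$ and $x\in T_j$, and let $s:=z-1$. Then $z^*=z^{-1}$ and $s+s^*=-s^*s$. Both $s$ and $s^*$ are injective, so they can be cancelled on the left in $R$ and, by taking adjoints, on the right.

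Call $e\in\End(T)\subseteq R$ a \emph{Seifert endomorphism} if $e+e^*=1$ and $\mu_e:=1+s^*e$ is invertible. It determines a quadratic form $q(x):=b(x,ex)$ with polarisation $b$, and an element
\[l_e:=\mu_es=-s^*\mu_e^*.\]
The units of $R$ of the form $1+\psi s$ make up a group. Call $e$ and $e'$ \emph{equivalent} if $l_{e'}=\phi^*l_e\phi$ for some $\phi$ in this group.

\begin{lemma}\label{lem:seifert}
Suppose that $T$ is an $\F_p$-vector space, and that $q$ is the quadratic form of a Seifert endomorphism. Then all Seifert endomorphisms with quadratic form $q$ are equivalent, and one of them preserves every $T_j$.
\end{lemma}

The first step of the proof is a simple case of the description by Sheiham and Ranicki--Sheiham of Seifert modules with trivial Blanchfield module~\cite{Sh,RS}.

\begin{proof}
We use induction on $\dim T$, and assume that $T\neq0$. Let $e$ be a Seifert endomorphism. Call a nonzero vector $x$ \emph{special} for $e$ if it lies in some $T_j$ and $ex\in\{0,x\}$.

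\emph{Step 1: a special vector exists.}
Since $\mu_e^*=e+(1-e)z$ is invertible, there is an element $v=\sum gv_{g,j}$, with $v_{g,j}\in T_j$, such that $\mu_e^*v$ is a nonzero element of $T$. Label the edge from $g$ to $gt_j$ in the Cayley tree by $v_{g,j}$. This edge contributes $ev_{g,j}$ to the coefficient of $g$ in $\mu_e^*v$, and $(1-e)v_{g,j}$ to the coefficient of $gt_j$. The edges with nonzero labels form a nonempty finite forest, which has a leaf other than $1$. The label on the edge at that leaf is special.

\emph{Step 2: a special vector splits off a plane.}
Let $x\in T_j$ be special. Then $ex=0$ or $e^*x=0$, so $q(x)=0$. Choose any $y\in T_j$ with $b(x,y)=1$ and $q(y)=0$. Let $\Pi$ be the span of $x$ and $y$, and let $T':=\Pi^\perp$. With respect to $T=\Pi\oplus T'$, write
\[e=e'+\chi-\chi^*,\]
where $e'$ is block diagonal and $\chi$ is the block $T'\to\Pi$. For $w\in T'$ we have $b(x,ew)=b(e^*x,w)=0$, so $\chi$ has image in the span of $x$.

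Put $\psi:=(\mu_e^*)^{-1}\chi$ and $\phi:=1+\psi s$. The submodule $\Lambda x$ is $b$-isotropic and is preserved by $s$ and $l_e$, and $\mu_e^*$ acts on it as $1$ or $z$. So $\psi$ has image in $\Lambda x$ and vanishes on $\Lambda x$. It follows that $(\psi s)^2=(s\psi)^2=0$ and $\psi^*l_e\psi=0$. Hence $\phi$ is a unit, and
\[\phi^*l_e\phi=l_e+s^*(\psi^*\mu_e-\mu_e^*\psi)s=l_e+s^*(\chi^*-\chi)s=l_{e'}.\]
Cancelling $s$ shows that $\mu_{e'}=\phi^*\mu_e(1+s\psi)$ is invertible. So $e$ is equivalent to $e'$, which is a sum of Seifert endomorphisms of $\Pi$ and $T'$, and has quadratic form $q$.

In the basis $x,y$, the restriction of $e'$ to $\Pi$ is $\diag(0,1)$ or $\diag(1,0)$. These are equivalent. Indeed, the unit $\diag(z^{-1},1)=1-\diag(z^{-1},0)s$ has adjoint $\diag(1,z)$, and it transforms $\diag(s,z^{-1}s)$ into $\diag(z^{-1}s,s)$. By the inductive hypothesis for $T'$, we conclude that two Seifert endomorphisms with quadratic form $q$ are equivalent if they share a special vector.

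\emph{Step 3: conclusion.}
Repeating Steps 1 and 2 shows that each $(T_j,q)$ is hyperbolic. Any choice of hyperbolic bases for the $T_j$ gives a \emph{diagonal} Seifert endomorphism, a sum of copies of $\diag(0,1)$. It preserves each $T_j$, and all the basis vectors are special for it. Every Seifert endomorphism is equivalent to a diagonal one, so it remains to compare two of these.

Fix $j$ with $T_j\neq0$, and let $x,x'\in T_j$ be special for the two endomorphisms respectively. By Witt's theorem, any two isotropic vectors in $T_j$ with nonzero pairing are both special for some diagonal endomorphism. If $b(x,x')\neq0$ we are therefore done by Step 2. Otherwise choose $y\in T_j$ orthogonal to neither $x$ nor $x'$, and add a multiple of $x$ to make $q(y)=0$. Now apply the same argument to the pairs $(x,y)$ and $(y,x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An isotopy from $\wh Y^0$ to $\wh Y^1$ induces a diffeomorphism $Y^0\to Y^1$ rel.\ boundary. Theorem~\ref{thm:B} shows that it preserves the spin structures, and that (b) holds. The cases in which (b) is automatic are covered by Lemma~\ref{lem:pi1}.

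Conversely, assume (a) and (b). Parametrise the solids by $f_0,f_1\colon Y\to S^4$ using the diffeomorphism in (a), and normalise as in Section~\ref{sec:ext}. By Lemma~\ref{lem:pi1}, $\ker\rho_0=\ker\rho_1$. We verify the other hypotheses of Proposition~\ref{prop:main}.

\emph{The spin structures.}
By (a), the class $w(f_0,f_1)$ lies in the image of $H^0(\partial Y;\Z/2)$. If $Y$ has $n$ components, this image is zero. In general, precompose $f_1$ with a twist along a 2-sphere parallel to a component of $\partial Y$, defined by the generator of $\pi_1(SO(3))$. This changes $w(f_0,f_1)$ by the class of that component, and leaves the image of $f_1$ unchanged. So we may assume that $w(f_0,f_1)=0$, and hence that $\fs_0=\fs_1$.

\emph{The classes $\kappa_i$.}
The cover $\wt E$ is a union of copies of the $Y_j\times\R$. Let $\wt Y\subseteq\wt E$ be the preimage of $Y\times\{1\}$, and let $H:=H_1(\wt Y)$. Let $z$ be the automorphism of $H$ given by unit translation in $\R$, and let $s:=z-1$. Coning identifies $H$ with $H_2(\wt Q,\wt E)$. There is also an isomorphism $H\cong H_2(\wt Q)$, which sends a cycle $x$ to the cylinder $x\times[0,1]$ capped off by the cones on $x$ and $zx$. With these identifications $H_2(\wt Q)\to H_2(\wt Q,\wt E)$ is $s$. None of this depends on $i$.

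By Lemma~\ref{lem:type}, $W_i$ is obtained from $Q$, up to homotopy, by attaching 1-cells. So we have identifications
\[A_i=H,\qquad H_2(\wt W_i,\wt E)=H,\qquad H^2(W_i;H)=H^2(Q;H)=\Hom_\Lambda(H,H).\]
In particular $\kappa_0|_E=\kappa_1|_E$. For any $\psi\in\End_\Lambda(H)$, the class $\psi s\in H^2(Q;H)$ is the image of $\psi\in H^2(Q,E;H)=\Hom_\Lambda(H,H)$, so it vanishes on $E$.

Now we use that the link is trivial, so that $X\simeq\bigvee^nS^1\vee\bigvee^{n-1}S^3$. Excision and duality give $H^2(M,E;H)\cong H_2(X;H)=0$. So restriction from $M$ to $E$ is injective on $H^2(-;H)$, and
\begin{equation}\label{eq:kappa}
(1+\psi s)_*\kappa_0=\kappa_1\quad\text{for every }\psi\in\End_\Lambda(H).
\end{equation}
Similarly $H_2(\wt M,\wt E)\cong H^2(X;\Lambda)=0$, and $H_1(\wt M,\wt E)\cong H^3(X;\Lambda)$ is torsion-free. The sequence of the triple therefore gives
\[\Tors B_i=\Tors H_2(\wt W_i,\wt E)=\Tors H=V,\]
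and on torsion subgroups $\iota$ is $s$.

\emph{The linking forms.}
Fix a lift of the chamber $C_i$ to $\wt W_i$. It contains one lift of each $Y_j\times\{1\}$. Let $T_j^i\subseteq V$ be the torsion in the first homology of that lift, and let $T^i:=\bigoplus_jT^i_j$. Then $V=\Lambda\otimes T^i$, and $z$ has the form described at the start of this section, with respect to the basis $t_1,\dots,t_m$ of $F$ given by $W_i$.

Let $x\in T^i_j$ and $y\in T^i$. Choose a 2-chain $a$ in $Y_j$ with $\partial a=rx$, where $r>0$. The capped cylinder on $a$ is a 3-chain in $C_i\cup t_jC_i$, whose boundary is, up to sign, $r$ times the capped cylinder on $x$. The cone on $gy$ lies in $gC_i$, away from the walls. Hence $\ell_i(x,gy)=0$ unless $g\in\{1,t_j\}$.

The sum of $\ell_i(x,gy)$ over all $g$ is the linking number of the images in $W_i$. These are $x\times S^1\subseteq M$ and a relative cycle with boundary $y\times\{1\}$. So the sum is $\pm\frac1r(a\cdot y)$, where the intersection is taken in $Y$ and the sign is universal. Take $b$ to be the linking form of $\wt Y$, with this sign. It is independent of $i$, and it is nonsingular because $\partial Y$ consists of spheres. We have shown that
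\[\ell_i(x,y)+\ell_i(x,t_jy)=b(x,y).\]
Define $e_i\in\End(T^i)$ by $b(x,e_iy):=\ell_i(x,t_jy)$ for $x\in T^i_j$ and $y\in T^i$. By equivariance, for all $x,y\in V$,
\[\ell_i(x,y)=b(x,y)+b(sx,e_iy).\]
In other words $\cD_i^{-1}=1+s^*e_i=:\mu_i$. So $\mu_i$ is invertible and $l_i=\mu_is$. Skew-symmetry gives $0=l_i+l_i^*=s^*(e_i+e_i^*-1)s$. Thus $e_i$ is a Seifert endomorphism of $T^i$, and $l_i=l_{e_i}$.

\emph{The quadratic forms.}
By~\eqref{eq:kappa} with $\psi=0$, Lemma~\ref{lem:change} applies. It gives $l_1-l_0=l_1\Delta l_0$, where $\Delta$, $l_0$ and $l_1$ are alternating. Taking adjoints gives $l_1=l_0+l_0\Delta l_1$, and substituting this on the right gives
\[l_1-l_0=l_0(\Delta-\Delta^*l_1\Delta)l_0.\]
The left side is $s^*(e_1-e_0)s$, and $l_0=\mu_0s=-s^*\mu_0^*$. Cancelling, we find that
\[e_1-e_0=-\mu_0^*(\Delta-\Delta^*l_1\Delta)\mu_0,\]
which is alternating. So $e_0$ and $e_1$ define the same quadratic form on $V$, and hence on each reduction.

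\emph{The isometry.}
Work in one reduction. By Lemma~\ref{lem:seifert}, $e_1$ is equivalent to a Seifert endomorphism $e'$, with the same quadratic form, that preserves each $T^1_j$. Each $T^0_j$ is an $F$-translate of $T^1_j$, so $e'$ preserves each $T^0_j$ too. It is therefore a Seifert endomorphism of $T^0$, and by Lemma~\ref{lem:seifert} again it is equivalent to $e_0$. Thus in every reduction there is a unit $\phi=1+\psi s$ with $\phi^*l_1\phi=l_0$.

Lift these elements $\psi$ to a single element of $R$, and extend it to a $\Lambda$-homomorphism $\psi\colon H\to V$. Then $\phi:=1+\psi s$ is invertible on $V$, because $J$ is nilpotent, and it is the identity on $H/V$. So $\phi\colon A_0\to A_1$ is an isomorphism. It is an isometry on every reduction, and it carries $\kappa_0$ to $\kappa_1$ by~\eqref{eq:kappa}. By Proposition~\ref{prop:main}, $\wh f_0$ and $\wh f_1$ are isotopic rel.\ boundary. If $Y$ has $n$ components then no twists were needed, so the isotopy induces the given diffeomorphism.
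\end{proof}

\begin{remark}
Apart from its components being spheres, the proof used only that the link satisfies $H_2(X;H)=0=H^2(X;\Lambda)$, with $H^3(X;\Lambda)$ torsion-free. The infinite cyclic cover of a 2-knot with trivial Alexander module is acyclic, by duality~\cite{Le}. So Theorem~\ref{thm:A} holds for these 2-knots as well.
\end{remark}

\section{Proofs of the corollaries, and two examples}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
In both cases $H^1(Y,\partial Y;\Z/2)=0$ and each $\partial Y_j$ is connected. So $\fs_0=\fs_1$, and $\ker\rho_0=\ker\rho_1$ by Lemma~\ref{lem:pi1}. In case (1) we have $A_i=0$, and Theorem~\ref{thm:B} applies.

In case (2) the condition is necessary by isotopy extension. For the converse, note that $S^4\sm f_i(Y)$ is simply connected, by general position. Cutting $X$ along $f_i(Y)$ therefore shows that $\pi_1(X)\to F$ is an isomorphism. It also shows that the Mayer--Vietoris boundary map $H_2(\wt X)\to\Lambda\otimes H_1(Y)$ is onto. This map factors through the corresponding boundary map for $\wt W_i$, which is an isomorphism. So $\pi_2(X)\to A_i$ is onto.

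If the two kernels agree, there is an isomorphism $\phi\colon A_0\to A_1$ commuting with the maps from $\pi_2(X)$. By~\eqref{eq:uct}, $\phi_*\kappa_0$ and $\kappa_1$ agree on $X$. Since $\pi_1(Y_j)$ acts trivially on $A_1$ and $t_j-1$ acts injectively,
\[H^2(M,X;A_1)\cong H^2(E,\partial E;A_1)\cong\bigoplus_jH^1\big(Y_j,\partial Y_j;A_1/(t_j-1)A_1\big)=0.\]
Hence $\phi_*\kappa_0=\kappa_1$. The $A_i$ are torsion-free, so Theorem~\ref{thm:B} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
A closed, connected, oriented 3-manifold in $S^5$ inherits a spin structure from any Seifert hypersurface, and this is an isotopy invariant~\cite{DLWY}. Each component of a closed 3-manifold in $S^4$ bounds a region of $S^4$, so the condition is necessary.

Conversely, isotope the two embeddings in $S^4$ to agree on a 3-disc in each component. Deleting the interiors of these discs leaves two parametrised Seifert solids for a trivial 2-link, with one boundary sphere on each component. Push the discs into one hemisphere of $S^5$ and the solids into the other. The last sentence of Theorem~\ref{thm:A} gives the required isotopy.
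\end{proof}

We finish by showing that neither condition (b) nor the hypothesis on the link can be dropped from Theorem~\ref{thm:A}.

\begin{example}
Let $Y^0\cong(S^2\times I)\sqcup D^3$ be obtained from the standard discs for $U_3$ by tubing the first two together in the standard way. The kernel in (b) is normally generated by $x_1x_2^{-1}$, where $x_1,x_2,x_3$ are the standard meridians. Drag a small ball containing the second sphere around a meridian of the third. This gives a diffeomorphism of $S^4$ that fixes $U_3$ pointwise and replaces $x_2$ by $x_3x_2x_3^{-1}$. The image $Y^1$ of $Y^0$ satisfies (a), but its kernel contains $x_1x_3x_2^{-1}x_3^{-1}$, so (b) fails.
\end{example}

\begin{example}\label{ex:knot}
There is a 2-knot with two Seifert solids, both punctured copies of $S^1\times S^2$, that satisfy (a) and (b) but are not isotopic rel.\ boundary in $D^5$. As in~\cite{HKMPS}, the idea is to cut a closed hypersurface in two.

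The boundary of a regular neighbourhood of a standard $S^1\vee S^2\subseteq S^4$ is $\#^2S^1\times S^2$. Its first homology is $\Z x\oplus\Z y$, the sum of the first homology groups of the two complementary regions. By handle slides, every basis of this group comes from a connected sum decomposition. So there is a 2-sphere $K$ that divides the hypersurface into punctured copies $Y^0$ and $Y^1$ of $S^1\times S^2$, with first homology generated by $\gamma_0=2x+y$ and $\gamma_1=3x+2y$ respectively. Orient both as Seifert solids for $K$. Condition (a) holds because a sphere twist exchanges the two spin structures on $S^1\times S^2$, and (b) holds by Lemma~\ref{lem:pi1}.

The infinite cyclic cover of $X$ is built from copies of the two regions, glued alternately along $Y^0$ and $Y^1$. So
\[H_1(\wt X)\cong(\Lambda x\oplus\Lambda y)/(2x-y,\;3x-2ty)\cong\Z[\tfrac16],\]
where $x=1$, the generator $t$ acts as $3/4$, and suitable lifts of $\gamma_0$ and $\gamma_1$ are $2$ and $3$. The module $B_i\cong\Lambda$ is generated by the annulus $\gamma_i\times I$ in the wall, since this meets the suspension of a nonseparating sphere of $Y^i$ once. The map
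\[B_i\to H_1(\wt M)\to H_1(\wt M,\wt E)\cong H_1(\wt X)\]
sends this generator to $\pm\gamma_i$. By Theorem~\ref{thm:B}(iii), an isotopy would imply that $\gamma_0$ and $\gamma_1$ differ by a unit $\pm t^k$ of $\Lambda$. But $3\neq\pm2(3/4)^k$ for every $k\in\Z$.
\end{example}

\end{document}
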